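\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mbb}{m_{\beta\beta}}
\newcommand{\mnu}{\mathcal{M}_\nu}
\newcommand{\Ms}{M_\mathrm{soft}}
\newcommand{\eps}{\varepsilon}
\newcommand{\meV}{\,\mathrm{meV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}
\title{\LARGE Weakly broken lepton number $L_e - L_\mu - L_\tau$ \\
with non-zero $\theta_{13}$ and leptogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the seesaw model with one Higgs doublet and three right-handed
neutrinos in which $\bar L = L_e - L_\mu - L_\tau$ is broken only by a part
$\Ms$ of the singlet mass matrix $M_R$. The light-neutrino mass matrix obeys
the exact constraint $(\mnu)_{ee} (\mnu^{-1})_{ee} = \det \Ms / \det M_R$
and, for generic $M_R$, no other. Any other set of Yukawa-coupled singlets is
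either excluded or generically unconstrained. If the Yukawa couplings are
allowed to be hierarchical, then the oscillation data put no lower bound on the
strength of the soft breaking, for either mass ordering. Weak breaking by soft
terms of comparable size predicts $\mbb \simeq 0$ and $m_1 = 2.2$--$6.3$\,meV
for the normal ordering, and $m_3 \mbb \simeq m_1 m_2 \sin^2 \theta_{13}$ for
the inverted one. We show that these predictions persist at every order of
perturbation theory. Thermal leptogenesis is viable for both orderings. For the
normal one, the total $CP$ asymmetry depends only on $m_1$ and on the lightest
singlet mass, which comes out near $10^{12}$\,GeV.
\end{abstract}

\newpage

\section{Introduction}

With the results of JUNO~\cite{juno}, both neutrino mass-squared differences
and the mixing angles $\theta_{12}$ and $\theta_{13}$ are known at the percent
level. The global fit~\cite{nufit} gives
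\be
\label{data}
\sin^2 \theta_{12} \simeq 0.304, \quad
\sin^2 \theta_{13} \simeq 0.0224, \quad
\Delta m^2_{21} \simeq 74.5 \meV^2,
\ee
together with $\Delta m^2_{31} \simeq 2514 \meV^2$ for the normal ordering (NO)
or $\Delta m^2_{32} \simeq -2526 \meV^2$ for the inverted ordering (IO), where
$\Delta m^2_{ij} \equiv m_i^2 - m_j^2$. The NO is preferred, with a
significance that depends on the atmospheric data used. All numbers below are
obtained by inserting these central values into closed formulae.

These data lie far from the pattern associated with the lepton number
$\bar L \equiv L_e - L_\mu - L_\tau$~\cite{Lbar}, namely $m_1 = m_2$,
$m_3 = 0$, $\theta_{12} = 45^\circ$, and $\theta_{13} = 0$. In this letter we
ask whether $\bar L$ can nevertheless be a very good symmetry of a
seesaw~\cite{seesaw} Lagrangian, and what it then predicts.

The answer involves one function of the light-neutrino mass matrix. In the
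basis where the charged leptons are diagonal we write, for non-singular $\mnu$,
\be
\label{blocks}
\mnu = \begin{pmatrix} X & u^T \\ u & Z \end{pmatrix}, \quad
\mnu^{-1} = \begin{pmatrix} Y & w^T \\ w & Z' \end{pmatrix}, \quad
D \equiv \det \mnu, \quad
\kappa \equiv XY.
\ee
Here $u$ and $w$ are vectors, and $Z$ and $Z'$ are $2 \times 2$ matrices, in
$\mu$--$\tau$ space. For such a vector we define
$\tilde w \equiv (w_\tau, -w_\mu)^T$ and $|w|^2 \equiv w^\dagger w$. If
$\kappa \neq 1$, then
\be
\label{Z}
Z = - \frac{Y\, u u^T + D\, \tilde w \tilde w^T}{1 - \kappa}.
\ee
Indeed, $\mnu \mnu^{-1} = 1$ gives $u^T w = 1 - \kappa$ and $Z w = -Y u$. The
symmetric matrix $Z + Y u u^T / (1 - \kappa)$ therefore annihilates $w \neq 0$
and must equal $\lambda \tilde w \tilde w^T$ for some $\lambda$. It follows
that $\tilde u^T Z \tilde u = \lambda (1 - \kappa)^2$. On the other hand,
$D = X \det Z - \tilde u^T Z \tilde u$ and $\det Z = YD$, so that
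$\tilde u^T Z \tilde u = -(1 - \kappa) D$. This fixes $\lambda$ and
proves~(\ref{Z}).

The mixing matrix $U$ satisfies $U^T \mnu U = \mathrm{diag}(m_1, m_2, m_3)$.
With $q_i \equiv |U_{ei}|^2 \simeq (0.6804,\, 0.2972,\, 0.0224)$ and
$\ell_i \equiv U_{ei}^{\ast 2} m_i$, one has
\be
\label{XY}
X = \sum_i \ell_i, \quad
Y = \sum_i \frac{\ell_i^\ast}{m_i^2}, \quad
|\ell_i| = q_i m_i.
\ee
The effective mass of neutrinoless $\beta\beta$ decay is $\mbb = |X|$. The two
Majorana phases allow one to choose the relative phases of the $\ell_i$ freely,
whatever the Dirac phase $\delta$.

The two factors of $\kappa$ cannot both be small. For the NO,
$m_1 |Y| \geq q_1 - q_2 - q_3 > 0.35$. For the IO, where $m_2 / m_1 < 1.016$,
one has $|X| / m_1 \geq q_1 - 1.016\, q_2 - q_3 > 0.35$. Hence
\be
\label{dichotomy}
\mbb \leq 2.9\, |\kappa|\, m_1 \quad \mbox{(NO)}, \qquad
m_1 |Y| \leq 2.9\, |\kappa| \quad \mbox{(IO)}.
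\ee
Thus $\kappa = 0$ means $X = 0$ for the NO and $Y = 0$ for the IO. Both
conditions have been studied as \textit{Ans\"atze}~\cite{zeros}; we only update
their consequences. In each case the three terms of a sum in~(\ref{XY}) must
form a triangle. The condition $X = 0$ can be met if and only if
$|q_1 m_1 - q_2 m_2| \leq q_3 m_3$, i.e.
\be
\label{NO}
2.2 \meV \lesssim m_1 \lesssim 6.3 \meV, \qquad
61 \meV \lesssim \sum_i m_i \lesssim 68 \meV.
\ee
The condition $Y = 0$ can be met if and only if
$|q_1 / m_1 - q_3 / m_3| \leq q_2 / m_2$, i.e.
\be
\label{IO}
1.1 \meV \lesssim m_3 \lesssim 2.9 \meV, \qquad
101 \meV \lesssim \sum_i m_i \lesssim 103 \meV.
\ee
In the latter case $|U_{e1}^2 m_2 + U_{e2}^2 m_1| = q_3 m_1 m_2 / m_3$, whence
$|\ell_1 + \ell_2|^2 = (q_3 m_1 m_2 / m_3)^2
- (q_1^2 - q_2^2) \Delta m^2_{21}$.
Since $|\ell_3| < 0.07 \meV$, one finds, to better than $5\%$,
\be
\label{sumrule}
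m_3\, \mbb \simeq m_1 m_2 \sin^2 \theta_{13}, \qquad
19 \meV \lesssim \mbb \lesssim 49 \meV.
\ee

The $\bar L$ models closest to our subject are the following:
\begin{itemize}
\item Grimus and Lavoura~\cite{LG,GL} use one Higgs doublet and two singlets,
with $\bar L$ softly broken by Majorana masses. They show in~\cite{GL} that the
solar angle can be fitted only if the breaking terms are comparable to the
conserving one, and that leptogenesis with hierarchical singlets fails. Their
model predicts $m_3 = \theta_{13} = 0$ and is now excluded.
\item Three singlets with softly broken $\bar L$ appear in~\cite{GL01}, with
diagonal Yukawa couplings. Heeck and Rodejohann~\cite{HR} obtain the general
mass matrices, which are the ones used below, from a gauged $B + 3 \bar L$.
Taking Yukawa couplings of a common size and a breaking of $5$--$10\%$, they
find the NO with a suppressed $ee$ element, and they scan over real parameters.
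To obtain the IO with $\theta_{13} \neq 0$ they introduce five singlets and a
$\mathbb{Z}_2$ symmetry, and need a breaking of at least $10\%$.
\item Other models correct the mixing through the charged
leptons~\cite{charged}. The one of Arcadi, Marciano, and Meloni~\cite{AMM} also
achieves leptogenesis. It uses supersymmetry, two flavons, and
non-renormalizable operators with an expansion parameter $0.22$, and it yields
the IO.
\end{itemize}
It is also known in general that a singlet mass matrix which is singular in the
symmetric limit can evade the symmetry analysis of $\mnu$~\cite{singular}.

In Section~2 we solve the three-singlet model exactly, without assumptions on
the Yukawa couplings. We find that $\kappa$ measures the soft breaking, that
\emph{both} orderings can be fitted \emph{however weak} that breaking is, and
that no other set of Yukawa-coupled singlets is both viable and predictive. In
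Section~3 we show that the predictions survive radiative corrections of any
order, seesaw thresholds included. The $CP$ asymmetry for leptogenesis is
derived in closed form in Section~4. Section~5 contains our conclusions.

\section{The model}

We add to the Standard Model, with its single Higgs doublet $\phi$, three
right-handed neutrinos:
\be
\begin{array}{c|ccccccc}
& \nu_e,\, e & \nu_\mu,\, \mu & \nu_\tau,\, \tau &
\nu_{R1} & \nu_{R2} & \nu_{R3} & \phi \\ \hline
\bar L & 1 & -1 & -1 & 1 & -1 & -1 & 0 \end{array}\, .
\ee
All terms of dimension four conserve $\bar L$. Unitary rotations among fields
of equal $\bar L$ make the charged-lepton mass matrix diagonal and bring the
neutrino mass matrices to the form
\be
\label{MDMR}
M_D = \begin{pmatrix} a & 0 & 0 \\ 0 & b_\mu & b_\tau \\
0 & c_\mu & c_\tau \end{pmatrix}, \qquad
M_R = \begin{pmatrix} R & M & 0 \\ M & S & Q \\ 0 & Q & P \end{pmatrix},
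\ee
with $M$ real and positive. Only $M$ conserves $\bar L$; setting $M = 0$ in
$M_R$ defines $\Ms$. We take $M_R$ to be non-singular and call its singular
values $M_1 \leq M_2 \leq M_3$.

For non-singular $M_D$, the seesaw formula $\mnu = - M_D^T M_R^{-1} M_D$ is
equivalent to
\be
\label{inverse}
M_R = - M_D\, \mnu^{-1} M_D^T.
\ee
The $(1,1)$ elements of these two equations read
$X = -a^2 (SP - Q^2) / \det M_R$ and $R = -a^2 Y$. The Yukawa couplings cancel
in the product $XY$:
\be
\label{main}
\kappa = (\mnu)_{ee} \left( \mnu^{-1} \right)_{ee}
= \frac{\det \Ms}{\det M_R}.
\ee
If $\Lambda$ denotes the largest singular value of $\Ms$, it follows that
\be
\label{bound}
\Lambda^3 \geq |\kappa|\, M_1 M_2 M_3.
\ee
This bound is the best possible one for every $\mnu$ with $\kappa \neq 0$.
Indeed, (\ref{inverse}) gives $\Ms = - M_D\, \mathrm{diag}(Y, Z')\, M_D^T$,
where $Y \neq 0$ and $\det Z' = X / D \neq 0$. A non-singular complex symmetric
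matrix is congruent to the unit matrix, so a block-diagonal $M_D$ can be chosen
to make the three singular values of $\Ms$ equal.

We next show that~(\ref{main}) is the only constraint. For $P \neq 0$ define
\be
S' \equiv S - \frac{Q^2}{P}, \quad
b' \equiv b - \frac{Q}{P}\, c, \quad
d \equiv M^2 - R S'.
\ee
Then $\det \Ms = R S' P$ and $\det M_R = -Pd$, and~(\ref{main}) becomes
\be
\label{kappa}
\kappa = - \frac{R S'}{d}, \quad \mbox{or} \quad 1 - \kappa = \frac{M^2}{d}.
\ee
Eliminating first $\nu_{R3}$ and then the other two singlets, we obtain
\be
\label{Mnu}
X = \frac{S' a^2}{d}, \quad
u = - \frac{M a}{d}\, b', \quad
Z = \frac{R}{d}\, b' b'^T - \frac{1}{P}\, c c^T.
\ee
Now let $M_R$ be given, with $R S' P \neq 0$, and let $\mnu$ be any
non-singular symmetric matrix which satisfies~(\ref{kappa}); in particular
$\kappa \neq 0, 1$. Set
\be
\label{solution}
a^2 = - \frac{R}{Y} = \frac{X d}{S'}, \quad
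b' = - \frac{d}{M a}\, u, \quad
c = \pm \sqrt{\frac{P D}{1 - \kappa}}\; \tilde w.
\ee
The two expressions for $a^2$ agree because of~(\ref{kappa}). The first two
equations~(\ref{Mnu}) evidently hold, and the third one turns into the
identity~(\ref{Z}). Conversely, (\ref{Mnu}) determines $a^2$, $b'$, and $c c^T$
in succession. Therefore, \emph{for given $M_R$ with $R S' P \neq 0$, a
non-singular $\mnu$ occurs in the model if and only if it
satisfies~(\ref{main}), and $M_D$ is then unique up to the signs of $a$ and
$c$.}

Let us turn to weak breaking. For $\Ms = 0$ the singular values of $M_R$ are
$(0, M, M)$, and adding $\Ms$ shifts each of them by at most $\Lambda$. There
is thus one singlet with $M_1 \leq \Lambda$ and a pseudo-Dirac pair near $M$.
For $\Lambda < M$, (\ref{bound}) gives
\be
\label{weakbound}
|\kappa| \leq \frac{\Lambda}{M_1} \left( \frac{\Lambda}{M - \Lambda} \right)^2.
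\ee
By \emph{weak breaking} we shall mean that $R$, $S$, $Q$, and $P$ are equal to
$\eps M$ times fixed numbers, with $R S' P \neq 0$ and $\eps \ll 1$. Then
$M_1 \sim \Lambda$ and $\kappa = O(\eps^2)$.\footnote{By~(\ref{weakbound}),
$\kappa$ is small even for hierarchical soft terms, unless $M_1$ is as low as
$\Lambda^3 / M^2$.} According to~(\ref{dichotomy}), the model then predicts,
up to $O(\eps^2)$ and \emph{for arbitrary Yukawa couplings}, $\mbb = 0$
and~(\ref{NO}) for the NO, or~(\ref{IO}) and~(\ref{sumrule}) for the
IO.\footnote{A singular $M_D$ is no exception. In the form
$X \det Z = D \det \Ms / \det M_R$, (\ref{main}) holds for all $M_D$, and a
singular $M_D$ is a limit of non-singular ones. The lower bounds on the
lightest mass therefore extend to it by continuity.}

Both possibilities are realized. \emph{Choose either ordering, the measured
mass-squared differences and mixing angles, any $\delta$, and a lightest mass
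in the interior of~(\ref{NO}) or~(\ref{IO}). Then, for any fixed ratios of the
soft terms with $R S' P \neq 0$ and for all sufficiently small $\eps$, there
are Yukawa couplings which reproduce these values exactly.} To prove this,
regard $\kappa$ as a function of the Majorana phases
$\varphi_j \equiv \arg \ell_j$ ($j = 2, 3$), with $\ell_1$ fixed. It vanishes
at the point where the relevant triangle closes. At that point
\be
\frac{\partial \kappa}{\partial \varphi_j} = i Y \ell_j \quad \mbox{(NO)},
\qquad
\frac{\partial \kappa}{\partial \varphi_j} = -i X\, \frac{\ell_j^\ast}{m_j^2}
\quad \mbox{(IO)}.
\ee
The prefactors $Y$ and $X$, respectively, are non-zero, as shown
before~(\ref{dichotomy}). In the interior of the mass range the triangle is not
flat, so $\ell_2 / \ell_3$ is not real and the two derivatives are linearly
independent over the reals. By the inverse function theorem, $\kappa$ takes
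every value in a neighbourhood of zero. For small $\eps$ that neighbourhood
contains $-R S' / d$, and~(\ref{solution}) supplies $M_D$.

Equations~(\ref{Mnu}) show how the obstacle found in~\cite{GL} is removed.
Without $\nu_{R3}$ one has $X Z = (R S / M^2)\, u u^T$. An inverted spectrum
with a non-maximal solar angle needs $X$, $u$, and $Z$ of similar size, and
this forces $|RS| \sim M^2$. The third singlet adds the term $-c c^T / P$,
which is not suppressed by the soft breaking. For the IO that term provides all
of $Z$. For the NO it provides the atmospheric mass scale, as in the
single-singlet dominance of~\cite{king}.

The price of weak breaking is a hierarchy in $M_D$. At fixed light masses and
mixing angles, (\ref{solution}) gives
\be
\label{scaling}
\frac{\left( |a|^2,\, |b'|^2,\, |c|^2 \right)}{M} \sim
\begin{cases}
(\eps,\, \eps^{-1},\, \eps) & \mbox{(NO)}, \\
(\eps^{-1},\, \eps,\, \eps) & \mbox{(IO)},
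\end{cases}
\ee
in units of a light-neutrino mass. One singlet must couple about $1 / \eps$
times more strongly than the other two, and which singlet this is decides the
ordering. The IO solutions therefore cannot be seen with Yukawa couplings of a
common size. The hierarchy is an input, and the model does not explain its
correlation with $\eps$. The scale $M$ is free; Yukawa couplings below unity
and $M_1$ above $1$\,TeV are compatible with $\eps$ down to about $10^{-6}$.

One may wonder whether another set of singlets would do as well. Consider
$n_\pm$ singlets with $\bar L = \pm 1$ and any number with other values of
$\bar L$; the latter have no Yukawa couplings. There are three cases.
\begin{itemize}
\item \emph{$n_+ = 0$ or $n_- \leq 1$.} Either $\nu_e$, or a combination of
$\nu_\mu$ and $\nu_\tau$, has no Dirac mass term and is a massless eigenstate.
The first row of $U$ then contains a zero, contrary to~(\ref{data}).
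\item \emph{$(n_+, n_-) = (1, 2)$.} Let $K$ be the $3 \times 3$ block of
$M_R^{-1}$ which belongs to the Yukawa-coupled singlets. Then
$\kappa = K_{11} (K^{-1})_{11}$ is independent of the Yukawa couplings, as
in~(\ref{main}).
\item \emph{$n_+ \geq 1$, $n_- \geq 2$, and $n_+ + n_- \geq 4$.} For generic
$M_R$, however weak the breaking, the Yukawa couplings can produce every
non-singular $\mnu$, except possibly those with $\kappa$ in a finite set.
\end{itemize}
To prove the last statement, select two different triples of singlets with
$\bar L = (1, -1, -1)$. Switching on the Yukawa couplings of only one triple,
or of only the other, gives two values of $\kappa$. They are different rational
functions of the entries of $M_R^{-1}$, since each depends on entries absent
from the other. They thus differ for generic $M_R$, and also for generic weakly
broken $M_R$, because such matrices fill an open set. Along the complex line
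through the two Dirac mass matrices, $\kappa$ is then a non-constant rational
function and takes all but finitely many values. Finally, two non-singular
matrices with the same $\kappa \neq 0, 1$ arise from a common three-singlet
$M_R$ through~(\ref{solution}). They are therefore related by
$\mnu \to G^T \mnu G$, with $G$ block-diagonal, and $G$ can be absorbed into
$M_D$ without violating $\bar L$.

\section{Radiative corrections}

Below the mass $M_1$, one-loop running multiplies $\mnu$ on both sides by the
same diagonal matrix $I$~\cite{rge}. This sends $X$ to $I_e^2 X$ and $Y$ to
$Y / I_e^2$, so $\kappa$ does not run; it is a combination of the invariants
studied in~\cite{invariants}. Above $M_3$, the one-loop equation for $M_R$
is~\cite{rge}
\be
16 \pi^2 v^2\, \frac{\mathrm{d} M_R}{\mathrm{d} t}
= M_D M_D^\dagger M_R + M_R \left( M_D M_D^\dagger \right)^T,
\ee
where $t$ is the logarithm of the scale and $v = 174 \GeV$. Since $M_D$ stays
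block-diagonal, the solution is $M_R \to G M_R G^T$ with a block-diagonal $G$.
Then also $\Ms \to G \Ms G^T$, and the right-hand side of~(\ref{main}) does not
run either.

This does not cover the thresholds or the higher loops. They need separate
attention, because the large Yukawa coupling in~(\ref{scaling}) might generate
a $\kappa$ which is suppressed by a loop factor but not by $\eps$. We now show
that this does not happen.

Treat $\nu_{R1}$ and $\nu_{R2}$ as a Dirac fermion with real mass $M$, and take
$v \ll M_1 \sim \Lambda \ll M$. The symmetry $\bar L$ protects the mass of
$\nu_{R3}$ from corrections of order $M$, and the Higgs mass is renormalized to
its physical value. At any given loop order, the large-mass
expansion~\cite{decoupling} of the dimension-five operator reads
\be
\mnu = v^2 \sum_{k \geq 0} \frac{F_k}{M^k},
\ee
in the basis where the corrected charged-lepton mass matrix is diagonal. Up to
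logarithms, $F_k$ is of order $\Lambda^{k-1}$. It is a polynomial in the
neutrino Yukawa couplings and depends on $M$ only through powers of $\ln M^2$.
By the decoupling theorem, $F_0$ is the result of the renormalizable theory in
which $\nu_{R3}$ is the only singlet. Three selection rules apply.
\begin{enumerate}
\item Reversing the signs of $\nu_{R1}$, of $e_R$, and of the electron doublet
changes $M$ to $-M$ and leaves all other parameters alone. Hence $X$ and $Z$
receive only terms with even $k$.
\item At order $M^0$, the dimensionless couplings of the one-singlet theory
cannot depend on the soft masses, so they conserve $\bar L$. The only singlet
left has $\bar L = -1$, and that theory therefore conserves $L_e$. Hence $X$
has no term with $k = 0$.
\item A common rephasing of $e_R$ and of the electron doublet is compensated by
a rephasing of $a$ alone, so every term in $X$ contains the factor $a^2$.
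Likewise, every term in $Z$ contains two factors taken from $b$ and $c$.
\end{enumerate}
Denoting the $k = 0$ term of $Z$ by $Z_0$, we conclude that, up to logarithms,
\be
\label{allorders}
X = O\!\left( \frac{|a|^2 \Lambda}{M^2} \right), \qquad
Z = Z_0 + O\!\left( \frac{\left( |b|^2 + |c|^2 \right) \Lambda}{M^2} \right).
\ee

For the NO, (\ref{scaling}) and~(\ref{allorders}) give $\mbb = O(\eps^2)$. For
the IO they give $YD = \det Z = \det Z_0 + O(\eps^2)$. In the one-singlet
theory, one combination of the $\mu$ and $\tau$ doublets does not couple to
$\nu_{R3}$. Its rephasing symmetry is broken only by the off-diagonal element
of $y_\ell^\dagger y_\ell$, where $y_\ell$ is the charged-lepton Yukawa matrix.
That element carries one unit of the corresponding charge and is at most of
order $y_\tau^2$, whereas $\det Z_0$ carries two units. Thus $\det Z_0$ is
suppressed by $y_\tau^4 \sim 10^{-8}$, in addition to loop factors; this is the
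two-loop effect familiar from~\cite{DIS}, and it is negligible here.

Hence, \emph{at every order of perturbation theory}, the corrections to $X = 0$
for the NO are $O(\eps^2)$, and those to $Y = 0$ for the IO are
$O(\eps^2) + O(y_\tau^4)$, up to logarithms.

\section{Leptogenesis}

Weak breaking automatically makes one singlet, $N_1$, much lighter than the
other two. We consider thermal leptogenesis~\cite{FY} through $N_1$ decays
alone, as is appropriate if the Universe never reached temperatures of order
$M$.

Let $V^T M_R V = \mathrm{diag}(M_1, M_2, M_3)$, let $V_j$ be the columns of the
unitary matrix $V$, and define $x_j \equiv M_D^T V_j / \sqrt{M_j}$. Then
$\mnu = - \sum_j x_j x_j^T$. Writing $x \equiv x_1$, the washout parameter
$\tilde m$ and the total $CP$ asymmetry $\epsilon_{CP}$ are, for
$M_1 \ll M_{2,3}$~\cite{asymmetry},
\be
\label{epsCP}
\tilde m = x^\dagger x, \quad
|\epsilon_{CP}| = \frac{3 M_1 |m_{CP}|}{16 \pi v^2}, \quad
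m_{CP} \equiv \frac{\im \left( x^T \mnu^\ast\, x \right)}{\tilde m}.
\ee
The terms omitted from $m_{CP}$ are of order $|x_{2,3}|^2 M_1^2 / M^2$, which
is $O(\eps)$ by~(\ref{scaling}). For $\tilde m \gg 1 \meV$ and
$M_1 \ll 10^{14} \GeV$, the baryon-to-photon ratio in the one-flavour
approximation is~\cite{BDP}
\be
\label{eta}
|\eta_B| \simeq 0.96 \times 10^{-2}\, |\epsilon_{CP}| \times
0.02 \left( \frac{10 \meV}{\tilde m} \right)^{1.1},
\ee
with an uncertainty of about $50\%$. The observed value is
$\eta_B = 6.1 \times 10^{-10}$.

To find $x$ we write $V_1 = (\alpha, \beta, \gamma)^T$. The equation
$M_R V_1 = M_1 V_1^\ast$ reads
\be
R \alpha + M \beta = M_1 \alpha^\ast, \quad
M \alpha + S \beta + Q \gamma = M_1 \beta^\ast, \quad
Q \beta + P \gamma = M_1 \gamma^\ast.
\ee
Since $M_1 \leq \Lambda$, the second equation gives $\alpha = O(\eps)$, and the
first one then gives $\beta = O(\eps^2)$. It follows that
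$\alpha = - Q \gamma / M + O(\eps^3)$, and that $M_1 = |P|$ and
$\gamma^2 = M_1 / P$ up to relative corrections $O(\eps^2)$. Inserting
(\ref{solution}) and~(\ref{scaling}) into
$x = (a \alpha,\, \beta b + \gamma c)^T / \sqrt{M_1}$, we obtain
\be
\label{x}
x = \begin{pmatrix} x_e \\ \sqrt{D}\, \tilde w \end{pmatrix} + O(\eps),
\qquad
x_e^2 =
\begin{cases}
0 & \mbox{(NO)}, \\
X Q^2 / \left( SP - Q^2 \right) & \mbox{(IO)}.
\end{cases}
\ee

For the NO, the ratios of the soft terms have dropped out: \emph{the vector $x$
is determined by $\mnu$}. Put $W \equiv \mnu^{-1}$, $p_i \equiv 1 / m_i^2$, and
$e \equiv (1, 0, 0)^T$, so that $x = \sqrt{D}\, (We) \times e$. For a
non-singular symmetric $3 \times 3$ matrix $A$ and vectors $f$ and $g$,
\be
(f \times g)^T A\, (f \times g) = \det A \left[
\left( f^T A^{-1} f \right) \left( g^T A^{-1} g \right)
- \left( f^T A^{-1} g \right)^2 \right].
\ee
With $A = \mnu^\ast$ this gives
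\be
x^T \mnu^\ast\, x = |D|^2 \left[ (W W^\ast W)_{ee}\, Y^\ast
- (W W^\ast)_{ee}^2 \right].
\ee
Here $(W W^\ast)_{ee} = \sum_i q_i p_i$ is real, while
$(W W^\ast W)_{ee} = \sum_i \ell_i^\ast p_i^2$ and
$Y^\ast = \sum_j \ell_j p_j$. Therefore
\be
\label{Imsum}
\im \left( x^T \mnu^\ast\, x \right) = |D|^2 \sum_{i < j}
\im \left( \ell_i^\ast \ell_j \right) p_i p_j \left( p_i - p_j \right).
\ee
Because $\ell_1 + \ell_2 + \ell_3 = 0$, we have
$\im (\ell_1^\ast \ell_2) = \im (\ell_2^\ast \ell_3)
= \im (\ell_3^\ast \ell_1) = 2 \mathcal{A}$, where $\mathcal{A}$ is the
oriented area of the triangle with sides $q_i m_i$:
\be
16 \mathcal{A}^2 = 4 q_1^2 q_2^2 m_1^2 m_2^2
- \left( q_1^2 m_1^2 + q_2^2 m_2^2 - q_3^2 m_3^2 \right)^2.
\ee
The sum in~(\ref{Imsum}) equals
$2 \mathcal{A} (p_1 - p_2)(p_1 - p_3)(p_2 - p_3)$. Using $|D| = m_1 m_2 m_3$
and $\tilde m = |D| |w|^2$, we arrive at
\be
\label{mCP}
m_{CP} = \frac{2 \mathcal{A}\, \Delta m^2_{21} \Delta m^2_{31} \Delta m^2_{32}}
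{(m_1 m_2 m_3)^2\, \tilde m}, \qquad
\tilde m = m_1 m_2 m_3 \left( \sum_i q_i p_i - |Y|^2 \right).
\ee
The law of cosines, applied to the same triangle, gives
\be
|Y|^2 = \sum_i q_i^2 m_i^2 \left( p_i - p_j \right) \left( p_i - p_k \right),
\ee
where $j$ and $k$ are the two indices different from $i$.

At leading order in $\eps$, the only unknowns in $|\epsilon_{CP}|$ and
$\tilde m$ are thus $m_1$ and $M_1$; neither $\delta$ nor $\theta_{23}$
appears.\footnote{Links between leptogenesis and low-energy phases which follow
from assumed texture zeros and single-singlet dominance were discussed
in~\cite{kinglink}.} The two mirror images of the triangle give opposite
asymmetries, so one of them has the right sign. Equations~(\ref{epsCP}),
(\ref{eta}), and~(\ref{mCP}) yield the following values, the last row being the
$M_1$ which reproduces the observed $\eta_B$:
\be
\label{table}
\begin{array}{c|ccccc}
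m_1 / \mathrm{meV} & 2.5 & 3 & 4 & 5 & 6 \\ \hline
\tilde m / \mathrm{meV} & 62 & 55 & 49 & 47 & 46 \\
|m_{CP}| / \mathrm{meV} & 7.0 & 9.0 & 7.7 & 5.1 & 2.1 \\
M_1 / (10^{12} \GeV) & 1.7 & 1.2 & 1.2 & 1.7 & 4.1
\end{array}\, .
\ee
As an example, take $m_1 = 4 \meV$ and $|R| = |S'| = |P| = 0.05\, M$, with
$M = 2.4 \times 10^{13} \GeV$. Then~(\ref{solution}) gives the perturbative
values $|a| \simeq 2.9 \GeV$, $|c| \simeq 7.7 \GeV$, and $|b'| \simeq 80 \GeV$,
while $\mbb \simeq 0.02 \meV$.

For the IO, $x_e$ is a free complex parameter. Let
$x' \equiv \sqrt{D}\, \tilde w$. Since $Y = 0$, (\ref{Z}) gives
$Z = - x' x'^T$, and
\be
\im \left( x^T \mnu^\ast\, x \right)
= \im \left( X^\ast x_e^2 + 2 x_e\, u^\dagger x' \right), \qquad
\tilde m = |x_e|^2 + |x'|^2.
\ee
The norm $|x'|^2$ of $Z$ cannot exceed $m_2$. Moreover, the relations
$|X|^2 + |u|^2 = \sum_i q_i m_i^2$ and
$|X|^2 + 2 |u|^2 + |x'|^4 = \sum_i m_i^2$ give
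$|x'|^4 - |X|^2 = \sum_i (1 - 2 q_i) m_i^2 > 0$. Thus
$\mbb < |x'|^2 \leq m_2$. Now choose $Q^2 / (SP - Q^2) = \pm i |x'|^2 / \mbb$,
which is of order one. Then $|x_e| = |x'|$ and
$X^\ast x_e^2 = \pm i\, \mbb |x'|^2$. The sign of $x_e$ can be reversed through
the sign of $a$ in~(\ref{solution}), and we fix it so that the term linear in
$x_e$ does not oppose the quadratic one. In this way we obtain, with either
sign of $m_{CP}$,
\be
|m_{CP}| \geq \frac{\mbb}{2} > 9 \meV, \qquad
37 \meV \lesssim \tilde m \lesssim 101 \meV.
\ee
By~(\ref{eta}), the observed $\eta_B$ is then reached with
$M_1 \lesssim 2.3 \times 10^{12} \GeV$ throughout the range~(\ref{IO}). For
$|S'| = |P| = 0.1\, M$, the largest Dirac mass is $|a| \lesssim 110 \GeV$.

These values of $M_1$ are estimates. They inherit the uncertainty
of~(\ref{eta}), and they lie near the temperature, about $10^{12} \GeV$, below
which the $\tau$ Yukawa interactions resolve lepton flavour~\cite{flavour}.
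Flavour effects, which we have not computed, may change them by factors of
order one and bring in a dependence on $\delta$ and $\theta_{23}$. The
expressions~(\ref{x}) and~(\ref{mCP}) do not rely on the one-flavour
approximation.

\section{Conclusions}

We have examined the seesaw models with one Higgs doublet and a softly broken
lepton number $\bar L = L_e - L_\mu - L_\tau$. For generic Majorana masses,
only one set of Yukawa-coupled singlets, with $\bar L = (1, -1, -1)$, is both
viable and predictive. Its entire prediction is~(\ref{main}), which equates a
function of the light-neutrino parameters to $\det \Ms / \det M_R$ and leads to
the sharp bound~(\ref{bound}) on the soft breaking.

The two-singlet model of~\cite{GL} needs strong breaking and gives
$\theta_{13} = 0$. With one more singlet, all oscillation data can be
reproduced exactly with weak breaking. This holds for both orderings, so the
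inverted one does not require the additional singlets and symmetry used
in~\cite{HR}. What is required instead is a hierarchy of Yukawa couplings
comparable to the hierarchy in $M_R$. The mixing angles and the Dirac phase are
fitted, not predicted.

Weak breaking does predict the absolute mass scale. For the normal ordering,
$m_1$ lies between $2.2$ and $6.3$\,meV and $\mbb$ is negligible, so that an
observation of neutrinoless $\beta\beta$ decay in the planned experiments would
exclude this case. For the inverted ordering, the old result
$m_3 = \theta_{13} = 0$ is replaced by
$m_3 \mbb \simeq m_1 m_2 \sin^2 \theta_{13}$. Selection rules protect both
predictions at every loop order.

The same weak breaking generates the hierarchy of singlet masses used in
standard thermal leptogenesis. In the one-flavour approximation the observed
baryon asymmetry is obtained for either ordering. For the normal ordering, the
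$CP$ asymmetry is proportional to the area of the triangle formed by the three
contributions to $\mbb$, and the lightest singlet mass is thereby fixed, at
about $10^{12}$\,GeV, as a function of the lightest neutrino mass.

\end{document}
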